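# Stationary sets of the wave equation and the circumcenter of the support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agranovsky and Quinto proved that the stationary hypersurface of a wave with finitely supported initial data is a harmonic cone. They conjectured the same for all compactly supported data. We prove the conjecture, in every dimension, in two new cases: when the support meets its circumsphere in finitely many suitably regular points, and when the data are even or odd. For arbitrary compactly supported data, we show that every irreducible stationary hypersurface other than a hyperplane is singular at the circumcenter of the support. In ℝ³ we show that stationary cones have a common vertex, answering a question of Agranovsky.

## 1. Known results and new results

Let n ≥ 2, let 0 ≠ f ∈ ℰ′(ℝⁿ), and let u solve

$$u_{tt}=\Delta u,\qquad u|_{t=0}=0,\qquad u_t|_{t=0}=f.$$

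The *stationary set* S(f) consists of the points where u vanishes for all time. Equivalently, all spherical means of f centered at these points vanish.

Write N(P) for the real zero set of a polynomial P, and put Q_k(x) = ⟨f, |x−·|^{2k}⟩. It is known that S(f) = ⋂N(Q_k), that some Q_k is nonzero, and that the first nonzero Q_k is harmonic ([AQ1], [Ag, Prop. 6.1]).

A *stationary divisor* is a nonconstant real polynomial dividing every Q_k. Let P_f be the greatest common divisor of all Re Q_k and Im Q_k. Then

$$S(f)=N(P_f)\cup V,\qquad V\text{ algebraic},\quad \dim V\le n-2 .$$

**Conjecture** [AQ1]. *P_f is homogeneous about some point.*

If so, N(P_f) is a *harmonic cone*: it lies in a translate of the zero set of a nonzero homogeneous harmonic polynomial.

### Previous results

To my knowledge, the best results towards the conjecture are the following.

* It holds for n = 2 [AQ1].
* It holds if supp f is finite or a finite disjoint union of balls [AQ2]. For finite support, Theorem 1 of [AQ2] says that N(P_f) is the union of a Coxeter system of hyperplanes and a harmonic cone whose edge contains the support.
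* A stationary hypersurface is ruled if the outer boundary of the support is convex, or connected and C² [AK, AQ3]. It cannot have two smooth points with a common normal line [AQ1, AQ3].
* In ℝ³, an analytically ruled stationary surface without parallel rulings is a finite union of harmonic cones. So is N(P_f) when the outer boundary of the support is analytic and strictly convex [Ag, Thms. 3.5 and 3.8]. Whether these cones have a common vertex is left open there.

### New results

Put K = supp f and R(x) = max_{y∈K}|x−y|. The *circumcenter* c is the unique minimum point of R. The *contact set* is

$$F=\{y\in K:\ |y-c|=R(c)\}.$$

Call y ∈ F *regular* if, for some compact neighborhood U of y, the function R_y(x) = max_{w∈K∩U}|x−w| is C^∞ near c.

If K is not a single point, then F is finite and all its points are regular in each of these cases:

* conv K is a polytope;
* K is a disjoint union of finitely many, and at least two, balls;
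* K is a smooth closed submanifold, or a smooth domain, and the distance to c attains its maximum on K, or on ∂K, nondegenerately.

**Theorem A.** *Suppose that F is finite and that every point of F ∩ N(P_f) is regular. Then P_f is homogeneous about c, and*

$$S(f)=\Sigma\cup C\cup V .$$

*Here Σ is a Coxeter system of hyperplanes through c, and f is odd about each of them. The set C is a harmonic cone of which every point of the affine hull of F is a vertex, and dim V ≤ n−2. Any of the three sets may be empty, and C is empty if F affinely spans ℝⁿ.*

*If conv K is a polytope, the same conclusions hold with K in place of F.*

This contains Theorem 1 of [AQ2]. Apart from the finiteness of F, the hypothesis concerns only small neighborhoods of finitely many points. Inside the circumsphere, f is otherwise arbitrary.

The remaining theorems assume nothing about the shape of the support.

**Theorem B.** *Every stationary divisor P vanishes at c. If deg P ≥ 2, then also ∇P(c) = 0.*

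Thus every stationary quadric is a cone with vertex c. Moreover, every nonempty open piece of a nonsingular irreducible algebraic hypersurface other than a hyperplane is an injectivity set for spherical means on ℰ′(ℝⁿ). An example is the graph of any non-affine polynomial.

**Theorem C.** *Let P be a stationary divisor of degree d. If its Taylor expansion at a point a has no terms of degree d−1, then P is homogeneous about a. In particular, the conjecture holds for every f that is even or odd about some point.*

**Theorem D.** *Let n = 3. A stationary divisor that is homogeneous about some point is homogeneous about c.*

Hence the cones in [Ag, Thms. 3.5 and 3.8] have the common vertex c. In particular, the conjecture holds in ℝ³ when the outer boundary of the support is analytic and strictly convex.

Theorems A, B and D rest on the following result.

**Theorem E (segment theorem).** *Let P be a stationary divisor of degree d. Let x ∈ ℝⁿ, and let y ≠ x be a point of K farthest from x. Then t ↦ P(y+t(x−y)) either vanishes identically, or has degree exactly d and all its complex zeros in [0,1].*

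An antecedent is the result of [AK] that an outer normal ray of the support either lies in the stationary hypersurface or misses it. Theorem E also controls the non-real zeros and the zeros at infinity.

The full conjecture for n ≥ 3 is not proved here.

## 2. Preliminaries

A *harmonic divisor* is a real polynomial dividing a nonzero harmonic polynomial. Stationary divisors are harmonic divisors. The following facts go back to Brelot and Choquet [BC].

**Lemma 1.**

1. *The factors of a harmonic divisor, its top homogeneous part, and its lowest Taylor form at any point are harmonic divisors.*
2. *A harmonic divisor is squarefree and changes sign near each of its zeros.*
3. *If φ is an irreducible harmonic divisor, then N(φ) ≠ ∅, and φ divides every polynomial that vanishes on a nonempty relatively open subset of N(φ).*

*Proof.* Part 1 is clear. Suppose H = pk is a nonzero real homogeneous harmonic polynomial and p is nonconstant. Then ∫pk² = ∫Hk = 0 on the unit sphere, so p changes sign.

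Applied to top parts, this shows that every nonconstant harmonic divisor changes sign, so there are no square factors. Applied to lowest forms, it gives the sign change near each zero. Hence nonempty open subsets of N(φ) have dimension n−1. The common zeros of coprime polynomials have smaller dimension, which gives part 3. ∎

We use three published results.

* *Reflection principle* [CH]. If a hyperplane lies in S(f), then f is odd about it.
* *Microlocal regularity* ([AQ1] for n = 2, [AQ2] in general; see also [Ag, §7]). Let M ⊂ S(f) be a real-analytic hypersurface, z ∈ M and y ≠ z. If f vanishes near the mirror image of y in the tangent hyperplane T_zM, then (y, y−z) is not in the analytic wave front set WF_A(f).
* *Hörmander's theorem* [H, Thm. 8.5.6]. If y ∈ K and K lies on one side of a C² hypersurface through y with normal ξ, then (y, ±ξ) ∈ WF_A(f).

The last two combine to give the following.

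**Mirror lemma.** *Let y ≠ x be a point of K farthest from x. Let z ≠ y lie on the line xy and on a real-analytic hypersurface M ⊂ S(f). Then the mirror image of y in T_zM belongs to K.*

Throughout, the dot product is bilinear on ℂⁿ. For P of degree d, we write P_d for its top part and P̃(ξ,s) = s^dP(ξ/s) for its homogenization.

## 3. Proof of the segment theorem

We may assume f is smooth. Indeed, convolution with a radial bump function supported on a ball of radius ε preserves stationary divisors. By the theorem of supports [H, Thm. 4.3.3], it replaces conv K by its closed ε-neighborhood. Then y+ε(y−x)/|y−x| is a farthest point of the new support, and we let ε → 0 at the end.

Put y = 0. Then ψ(w) = 2x·w−|w|² is nonnegative on K. If z ∈ ℂⁿ and P(z) = 0, then

$$\int e^{s(z-w)\cdot(z-w)}f(w)\,dw=\sum_k s^kQ_k(z)/k!=0 .$$

Since s does not divide P̃, it follows by continuity that

$$\int e^{-2\xi\cdot w+s|w|^2}f(w)\,dw=0\qquad\text{whenever }\tilde P(\xi,s)=0. \tag{1}$$

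It suffices to show that P̃(x,·) is either identically zero or has all its zeros in [1,∞). Suppose instead that it is not identically zero and has a zero θ ∉ [1,∞).

Choose a ∈ ℂ with |a| = 1 and Re a > 0 such that b = a(1−θ) has κ := Re b > 0. For σ ≥ 1, put β = κσ and

$$G(\eta,\vartheta)=\int e^{-\sigma a\psi(w)-\sigma b|w|^2+\eta\cdot w+\vartheta|w|^2}f(w)\,dw .$$

By (1),

$$G(\eta,\vartheta)=0\quad\text{if}\quad \tilde P\Big(x-\frac{\eta}{2a\sigma},\ \theta+\frac{\vartheta}{a\sigma}\Big)=0. \tag{2}$$

**Step 1: a zero-free disc.** We have |G(η,0)| ≤ ‖f‖₁e^{|η|²/4β}. So |G(η,0)|e^{−|η|²/2β} attains a positive maximum A_σ at some η_σ ∈ ℂⁿ, and

$$A_\sigma\le \|f\|_1e^{-|\eta_\sigma|^2/4\beta}. \tag{3}$$

Put

$$p=\overline{\eta_\sigma}/\beta,\qquad H(\zeta)=e^{-\zeta\cdot p}\,G(\eta_\sigma+\zeta,0)/G(\eta_\sigma,0).$$

Maximality gives |H(ζ)| ≤ e^{|ζ|²/2β}.

Let Z be a standard Gaussian vector in ℝⁿ. Since 𝔼 exp(√(2ϑ) Z·v) = exp(ϑ v·v) for v ∈ ℂⁿ,

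$$h(\vartheta):=e^{\vartheta p\cdot p}\,\frac{G(\eta_\sigma-2\vartheta p,\vartheta)}{G(\eta_\sigma,0)}=\mathbb E\,H(\sqrt{2\vartheta}\,Z).$$

Thus h(0) = 1, and |h| ≤ 𝔼e^{|Z|²/4} = 2^{n/2} for |ϑ| ≤ β/4. By the Schwarz lemma, h has no zeros in |ϑ| < γβ, where γ = 2^{−n/2}/4. By (2),

$$\tilde P\Big(x-\frac{\eta_\sigma}{2a\sigma}+\frac{\tau p}{a},\ \theta+\frac{\tau}{a}\Big)\ne0\qquad\text{for }|\tau|<\gamma\kappa .$$

Suppose η_σ/σ → 0 along a sequence. These polynomials in τ would then converge to P̃(x,θ+τ/a), which is nonzero and vanishes at τ = 0. This contradicts Hurwitz's theorem. So |η_σ| ≥ δσ for some δ > 0 and all large σ. By (3), A_σ = O(e^{−δ₁σ}) with δ₁ > 0.

**Step 2: f vanishes near 0.** Fix η ∈ ℂⁿ. For |τ| ≤ κ/8,

$$|G(\eta,\sigma\tau)|=|\mathbb E\,G(\eta+\sqrt{2\sigma\tau}Z,0)|\le 2^{n/2}e^{|\eta|^2/\beta}A_\sigma .$$

Consider the holomorphic function

$$b'\mapsto\int e^{-\sigma a\psi-\sigma b'|w|^2+\eta\cdot w}f\,dw .$$

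It is bounded by a constant C_η on Re b′ > 0, and by C_ηe^{−δ₁σ} on |b′−b| ≤ κ/8. Apply the two-constants theorem at b′ = a. With

$$\mathcal L(s)=\int e^{-2s\,x\cdot w+\eta\cdot w}f(w)\,dw,$$

we obtain |ℒ(σa)| ≤ C_ηe^{−δ₂σ}, where δ₂ > 0 does not depend on η.

The function e^{δ₂s}ℒ(s) has exponential type. It is bounded on the imaginary axis and on the ray ℝ₊a. By the Phragmén–Lindelöf theorem in the two resulting sectors, it is bounded on Re s ≥ 0. By the Paley–Wiener theorem, the image of the measure e^{η·w}f(w)dw under w ↦ 2x·w is supported in [δ₂,∞).

This holds for every η, so f = 0 on {2x·w < δ₂}. That contradicts 0 ∈ K. ∎

## 4. First consequences

If K = {c}, apply Theorem E to pairs of points symmetric about c. It shows that every stationary divisor is homogeneous about c, and Theorems A, B and D follow at once. From now on K has at least two points.

Put

$$\Omega(x)=\{(x-y)/R(x):\ y\in K,\ |x-y|=R(x)\}.$$

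This set of unit vectors depends upper semicontinuously on x. Its convex hull is the subdifferential of the convex function R. In particular,

$$0\in\operatorname{conv}\Omega(c). \tag{4}$$

Theorem E says that, for ω ∈ Ω(x),

$$P(x+t\omega)=P_d(\omega)\prod_{j=1}^d(t+t_j),\qquad 0\le t_j\le R(x). \tag{5}$$

Here P_d(ω) = 0 exactly when the line lies in N(P).

Monotonicity of subdifferentials gives:

> (∗) If x_k → x and (x_k−x)/|x_k−x| → v, then every limit of vectors ω_k ∈ Ω(x_k) maximizes v·ω over ω ∈ Ω(x).

**Lemma 2.** *Let P_∗ be the lowest Taylor form at x of a stationary divisor P, and let ω ∈ Ω(x).*

1. *If v ≠ 0 and ω is the only maximizer of v·ω′ over ω′ ∈ Ω(x), then t ↦ P_∗(v+tω) is identically zero or has no positive zero.*
2. *If P_d(ω) ≠ 0, then P_∗(ω) ≠ 0.*

*Proof.* For part 1, take ω_ε ∈ Ω(x+εv). By (∗), ω_ε → ω. Apply (5) and Hurwitz's theorem to ε^{−deg P_∗}P(x+εv+εtω_ε).

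For part 2, (∗) shows that Ω(x+εv) is close to ω when v is near ω and ε > 0 is small. By (5), P(x+εv)P_d(ω) ≥ 0 for such v and ε. So P_∗ does not change sign near ω, and Lemma 1 applies. ∎

*Remark.* Suppose F contains two points symmetric about c, and the line through them is not contained in N(P_f). Then (5) puts all zeros on that line at c, and Lemma 2(2) shows that P_f is homogeneous about c. This covers the case where conv K is a ball.

## 5. Proof of Theorem B

If P(c) ≠ 0, then (5) gives ω·∇log|P|(c) > 0 for all ω ∈ Ω(c). This contradicts (4), so P(c) = 0.

Suppose d ≥ 2. Let M = {P = 0, ∇P ≠ 0}, ν = ∇P/|∇P| and ρ = R|_M. The function ρ is locally semiconvex. Let τ be its gradient on M, which exists almost everywhere. We claim that

$$\tau\cdot\nabla\log|\nabla P|=\frac{\nabla^2P(\tau,\nu)}{|\nabla P|}\ \ge\ \frac{d-1}{R}\qquad\text{a.e. on }M. \tag{6}$$

If c ∈ M, then (6) gives a constant direction in a chart around c along which the Lipschitz function ρ has derivative bounded below by a positive constant almost everywhere. This is impossible near a minimum point. So (6) proves the theorem.

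Wherever τ exists, every ω ∈ Ω(x) has tangential part τ. We also have:

> (∗∗) If x ∈ M and Ω(x) = {ω}, then x+ℝω ⊂ N(P).

Otherwise P_d(ω) ≠ 0. By (5) and semicontinuity, P would then not change sign near x.

**Case 1: |τ(x)| < 1.** Put s = √(1−|τ|²). By (∗∗), both vectors ω_± = τ±sν belong to Ω(x). On each of the two lines, t = 0 is a simple zero. So (5) gives

$$\frac{\nabla^2P(\omega_\pm,\omega_\pm)}{\pm2s|\nabla P|}\ge\frac{d-1}{R}.$$

Averaging the two inequalities gives (6).

**Case 2: |τ(x)| = 1.** Let E be the set of such points. By (∗∗), P(x′+tτ(x′)) ≡ 0 for x′ ∈ E. By the theorems of Lebesgue and Alexandrov, we may assume that x is a density point of E at which ρ is twice differentiable and τ is differentiable relative to its domain.

Put ω = τ(x), ν = ν(x) and T = {ω,ν}^⊥. Since |τ| = 1 on E, the derivative of τ along e ∈ T has the form Be+(b·e)ν. Here b ∈ T, and B: T → T is the restriction of the Hessian of ρ.

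Let y be the farthest point from x. Then ρ ≥ |·−y| with equality at x, and the gradient of |·−y| at x is tangent to M. Hence B ≥ 1/R(x).

Because the line x+ℝω lies in N(P), we may write

$$\nabla P(x+t\omega)=X(t)+\varrho(t)\nu,\qquad X(t)\in T,\quad\varrho(0)\neq0 .$$

Differentiating P(x′+tτ(x′)) = 0 at the density point x gives

$$X(t)=-t\varrho(t)(I+tB)^{-1}b. \tag{7}$$

Now take ω_ε ∈ Ω(x+εν), and put δ_ε = ε+|ω_ε−ω|. Then δ_ε → 0. Along a subsequence,

$$\varepsilon/\delta_\varepsilon\to\alpha,\qquad(\omega_\varepsilon-\omega)/\delta_\varepsilon\to v+\gamma\nu,$$

where v ∈ T and (α,γ,v) ≠ 0.

For a unit vector e ∈ T, twice differentiability of ρ and convexity of R give

$$R(x)+C\varepsilon^2\ \ge\ R(x+\varepsilon e)\ \ge\ R(x+\varepsilon\nu)+\varepsilon\,\omega_\varepsilon\cdot(e-\nu).$$

Also R(x+εν) ≥ R(x). Hence v·e ≤ Cα+γ for every such e, and therefore (α,γ) ≠ (0,0).

By (7), the polynomials δ_ε^{−1}P(x+εν+tω_ε) converge to

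$$\varrho(t)\chi(t),\qquad \chi(t)=\alpha+\gamma t-t^2\,v\cdot(I+tB)^{-1}b .$$

This limit is nonzero. By (5), it has degree d and all its zeros lie in [−R(x),0].

The rational function χ is O(|t|) at infinity, so deg ϱ ≥ d−1. Every zero of ϱ is a zero of ϱχ or a pole of χ, so it lies in [−R(x),0). Therefore ϱ′(0)/ϱ(0) ≥ (d−1)/R(x), which is (6). ∎

## 6. Proof of Theorem A

Put c = 0, Ω = Ω(0) and P = P_f. We may assume P is nonconstant. Write

$$P=P_m+\dots+P_d,\qquad P_m\neq0,$$

in homogeneous parts. By (4), L = span Ω is the affine hull of F. Write x = x″+x′ with x″ ∈ L and x′ ∈ L^⊥. The open cones

$$V_\omega=\{v:\ v\cdot\omega>v\cdot\omega'\ \text{ for all }\omega'\in\Omega\setminus\{\omega\}\}$$

cover ℝⁿ up to finitely many hyperplanes.

We will show that if d > m, then some linear function is positive on Ω, contrary to (4).

### Step 1. Nonlinear irreducible factors of P_m depend only on x′

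Let φ be such a factor, and put L_φ = {v : ∂_vφ = 0}. By Lemma 1, the zeros of φ that lie in some V_ω and on no other factor of P_m are dense in N(φ).

Near such a zero, Lemma 2(1) shows that N(φ) consists of lines parallel to ω. Thus φ divides ∂_ωφ, so ω ∈ L_φ. By density, for every v ∈ N(φ), the maximum of v·ω over Ω is attained at a vector in L_φ.

Apply this to ±v for v ∈ N(φ) ∩ L_φ^⊥. It gives v ⊥ Ω. The set N(φ) ∩ L_φ^⊥ spans L_φ^⊥, because N(φ) lies in no hyperplane. Hence L ⊂ L_φ.

### Step 2. Linear factors give symmetries of Ω

Let α·x be a factor of P_m, with |α| = 1, and let σ_α be the corresponding reflection. Suppose ω ∈ Ω and α·ω ≠ 0. Choose v ∈ V_ω so that v+ℝω meets α^⊥ at a point lying on no other factor. Take ω_ε ∈ Ω(εv), so that ω_ε → ω.

The line εv+ℝω_ε then meets N(P) at a nonsingular point z_ε → 0, where the unit normal tends to ±α. By the mirror lemma and passage to the limit, σ_α(−R(0)ω) ∈ K. So σ_αω ∈ Ω, and in particular α ∈ L.

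Consequently

$$P_m=\Pi(x'')\,\pi(x'),\qquad \Pi=\prod_{\alpha\in A}\alpha\cdot x'',$$

where A ⊂ L is a set of pairwise nonparallel unit vectors. The group W generated by the σ_α, α ∈ A, permutes Ω faithfully. So W is finite.

### Step 3. The form of P along a contact line

Fix ω ∈ Ω, and write points as tω+ξ with ξ ⊥ ω. Let k be the least degree in ξ occurring in P, and let p(t,ξ) be the part of that degree. We claim that

$$p(t,\xi)=t^{m-k}\,\varrho(t)\,g\big((I+tB)^{-1}\xi\big), \tag{8}$$

where:

* g is a nonzero form of degree k;
* B is symmetric and positive definite on ω^⊥;
* ϱ is a polynomial of degree d−m+k with only negative zeros, and ϱ(0) = 1.

If P_d(ω) ≠ 0, then k = 0, and (8) follows from (5) and Lemma 2(2), with B = I.

Otherwise y = −R(0)ω lies in N(P), so it is regular. We have |∇R_y| = 1, so near 0 the gradient ∇R_y is constant along its integral lines. Let B be the restriction of ∇²R_y(0) to ω^⊥. Since R_y ≥ |·−y|, with equality at 0, B is positive definite.

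Choose C large. By (∗), for small ξ ≠ 0, all points of K farthest from ξ+C|ξ|∇R_y(ξ) lie in the neighborhood defining R_y. Hence (5) gives

$$P(\xi+t\nabla R_y(\xi))=P_d(\nabla R_y(\xi))\prod_{j=1}^d(t-\theta_j(\xi)),\qquad -C'\le\theta_j(\xi)\le C|\xi|. \tag{9}$$

Replace ξ by εξ, divide by ε^k, and let ε → 0. The left side tends to

$$p(t,(I+tB)\xi)=\sum_j g_j(\xi)t^j,$$

and (9) gives |g_j| ≤ C″|g_d|.

In particular g_d ≠ 0. So g_d(ξ) is the lowest Taylor form of P_d at ω, evaluated at Bξ. Each g_j vanishes on N(g_d) and is a form of the same degree. By Lemma 1, each g_j is a constant multiple of g_d. Thus

$$p(t,(I+tB)\xi)=t^r\varrho(t)g(\xi),$$

where g is a nonzero multiple of g_d, and ϱ has degree d−r, only negative zeros, and ϱ(0) = 1.

It remains to show that m = k+r. Clearly m ≤ k+r. Fix ξ with g(ξ) ≠ 0. The coefficients of the monic polynomial ∏(t−θ_j(εξ)) extend smoothly to ε = 0. So the sum of the r zeros tending to 0 is O(ε).

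These zeros are real and at most C|ξ|ε, so each of them is O(ε). By (9),

$$P(\varepsilon\xi+\varepsilon t\nabla R_y(\varepsilon\xi))=O(\varepsilon^{k+r}).$$

The left side equals ε^mP_m(ξ+tω)+o(ε^m). Choosing ξ and t generically gives m ≥ k+r. This proves (8).

### Step 4. Averaging

Assume d > m. We use the Fischer product ⟨φ,ψ⟩ = (φ(∂)ψ)(0). Pairing in the variable x′, define

$$q(x'')=\frac{\langle P_{m+1}(x''+\cdot),\pi\rangle}{\langle\pi,\pi\rangle},\qquad \ell(x'')=\frac1{|W|}\sum_{w\in W}\frac{q(wx'')}{\Pi(wx'')}.$$

Let J be the product of linear forms defining the mirrors of W. Then Jℓ is an anti-invariant polynomial, so it is divisible by J. Thus ℓ is a polynomial. It is homogeneous of degree one, hence linear. We show that ℓ > 0 on Ω.

Fix ω ∈ Ω and use (8). Put A_ω = {α ∈ A : α·ω = 0} and D = (Bξ)·∇_ξ. The parts of P_m(ω+ξ) and P_{m+1}(ω+ξ) of degree k in ξ are, respectively,

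$$g=\text{const}\cdot\pi(\xi')\prod_{\alpha\in A_\omega}\alpha\cdot\xi''\qquad\text{and}\qquad \varrho'(0)g-Dg .$$

There are no parts of lower degree. Hence, for generic ξ″ ∈ L ∩ ω^⊥,

$$\lim_{\varepsilon\to0}\frac q\Pi(\omega+\varepsilon\xi'')=\varrho'(0)-\sum_{\alpha\in A_\omega}\frac{\alpha\cdot B\xi''}{\alpha\cdot\xi''}-\frac{\langle D\pi,\pi\rangle}{\langle\pi,\pi\rangle}.$$

The mean of the α-term over ξ″ and σ_αξ″ is α·Bα. So the mean of this limit over the stabilizer of ω in W is

$$\lambda(\omega)=\varrho'(0)-\sum_\varphi\frac{\langle D\varphi,\varphi\rangle}{\langle\varphi,\varphi\rangle}, \tag{10}$$

where φ runs over the factors π and α·ξ (α ∈ A_ω) of g. It follows that ℓ(ω) is the mean of λ over the orbit Wω. It suffices to prove that λ > 0.

Choose orthonormal coordinates in which B = diag(b_i). The monomials ξ^γ are orthogonal eigenvectors of D, with eigenvalues b·γ. Each quotient in (10) is at most the largest eigenvalue occurring in φ. These largest eigenvalues add when polynomials are multiplied. So

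$$\lambda(\omega)\ge\varrho'(0)-b\cdot\gamma$$

for some monomial ξ^γ occurring in g.

By (8), the coefficient of ξ^γ in t^{k−m}p(t,ξ) is a nonzero multiple of

$$\varrho(t)\prod_i(1+tb_i)^{-\gamma_i}.$$

This function has no pole at 0, and p is a polynomial, so it is itself a polynomial. It has degree d−m > 0 and only negative zeros. Its logarithmic derivative at 0, which is ϱ′(0)−b·γ, is therefore positive.

Thus ℓ > 0 on Ω, contradicting (4). Hence d = m and P = Ππ.

### Step 5. Conclusion

Put Σ = N(Π) and C = N(π). The set Σ consists of the stationary hyperplanes that do not contain F. By the reflection principle, f is odd about each of them. Their reflections therefore preserve S(f) and F, and hence Σ. So Σ is a Coxeter system. The cone C is invariant under translation by L, and it is empty if L = ℝⁿ.

Finally, suppose conv K is a polytope, and let φ be a nonlinear irreducible factor of P. For x in a dense open subset of N(φ), the farthest point y is unique and is constant in a neighborhood of x in ℝⁿ. Apply Theorem E at a point slightly closer to y than x. It shows that the line xy lies in N(φ). Euler's identity and Lemma 1 then give y ∈ L_φ.

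So every x ∈ N(φ) has a farthest point in L_φ. For v ∈ N(φ) ∩ L_φ^⊥ and w ∈ K, this gives

$$|tv-w|^2\le t^2|v|^2+R(0)^2\qquad\text{for all }t\in\mathbb R .$$

Hence v·w = 0, and so K ⊂ L_φ. Moving the stationary hyperplanes that do not contain K into Σ gives the last assertion. ∎

*Example.* Let h(x₁,…,x_{n−1}) be a homogeneous harmonic polynomial. Let f be h times the indicator function of the ellipsoid x₁²+⋯+x_{n−1}²+x_n²/4 ≤ 1. Theorem A applies with F = {±2e_n}, and S(f) contains {h = 0}. So in general F cannot be replaced by K.

## 7. Proof of Theorem C

Put a = 0. Suppose P = P_d+q+(lower terms), where q ≠ 0 is homogeneous of degree d−j and j ≥ 2.

For l ≥ 0, let

$$\phi_l(x)=|x|^{-\mu}J_\mu(|x|),\qquad \mu=l+n/2-1 .$$

For an integer s ≥ 0, let ℬ_s be the complex span of the functions pφ_{deg p+s}, with p a homogeneous polynomial. We need four properties.

1. **Inclusion.** ℬ_{s+1} ⊂ ℬ_s, by the recurrence 2μφ_l = φ_{l−1}+|x|²φ_{l+1}.

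2. **Decay.** Elements of ℬ_s are O(|x|^{−s−(n−1)/2}) at infinity.

3. **Division.** If v ∈ ℬ₀ vanishes on N(P_d), then qv/P_d ∈ ℬ_j. Indeed, write v = Σp_lφ_l with deg p_l = l. The radial functions r^lφ_l(r) are linearly independent, so each p_l vanishes on the cone N(P_d). By Lemma 1, P_d divides each p_l.

4. **Orthogonality.** Let v ∈ ℬ₂, and let U(x) = ∫_{S^{n−1}}e^{ix·ω}g(ω)dω with g a polynomial. Then U ∈ ℬ₀ by the Funk–Hecke formula, and ∫vŪ dx = 0. To see this, note that the Fourier transform of pφ_{deg p+2} is a constant times p(∂)(1−|ξ|²)₊^{deg p+1}. This function is continuous, has compact support, and vanishes on the unit sphere. So ∫vŪe^{−ε|x|²}dx → 0 as ε → 0. The integrand vŪ is integrable by property 2.

Now consider the nonzero entire function

$$U(x,\lambda)=\int_{S^{n-1}}e^{ix\cdot\omega}\hat f(\lambda\omega)\,d\omega=\sum_k c_k\lambda^{2k}Q_k(x/\lambda),$$

where the c_k are nonzero constants. It vanishes on the complex zeros of the squarefree polynomial P̃(x,λ), so U/P̃ is entire. Expand

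$$U=\lambda^N(U_0+\lambda U_1+\cdots),\qquad U/\tilde P=\lambda^N(w_0+\lambda w_1+\cdots),\qquad U_0\ne0 .$$

Each U_i is a function of the kind considered in property 4. Since P̃ = P_d+λ^jq+⋯, we have

$$U_0=P_dw_0,\qquad U_j=qw_0+P_dw_j .$$

By properties 3 and 1, qw₀ ∈ ℬ_j ⊂ ℬ₂. Then P_dw_j = U_j−qw₀ lies in ℬ₀, so also qw_j ∈ ℬ₂. Property 4 now gives

$$\int|qw_0|^2\,dx=\int qw_0\,\overline{U_j}\,dx-\int U_0\,\overline{qw_j}\,dx=0 .$$

This contradicts q ≠ 0 and U₀ ≠ 0. So P = P_d.

If f is even or odd, then all Q_k have the same parity. Hence P_f(−x) = ±P_f(x), and P_f has no terms of degree deg P_f−1. ∎

## 8. Proof of Theorem D

Factors of a homogeneous polynomial are homogeneous, and linear stationary divisors vanish at c by Theorem B. So it suffices to treat an irreducible P of degree d ≥ 2.

Put c = 0, and suppose P is homogeneous about b ≠ 0. Let P_m be its lowest form at 0. By Theorem B, m ≥ 1. We assume m < d and derive a contradiction. Since N(P) contains no plane, every line in N(P) passes through b.

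Euler's identity gives b·∇P_m = 0. So P_m is a form in two variables. By Lemma 1, it is a product of m distinct real linear forms. Thus the plane curve over which N(P) is a cone has an ordinary m-fold point. Near 0 we can therefore write

$$P=U\rho_1\cdots\rho_m .$$

Here U is analytic and nonzero, and ρ_i is the signed distance to a smooth analytic sheet of the cone.

Put ν_i = ∇ρ_i(0), and let W be the group generated by the reflections in the planes ν_i^⊥. A nonzero harmonic multiple of P_m is odd under these reflections, so it vanishes on every mirror of W. Hence W is finite. By the mirror lemma, W preserves Ω(0).

Define

$$\Phi(\omega)=\omega\cdot\nabla\log|U|(0)+\sum_{i:\ \omega\cdot\nu_i\ne0}\frac{\nabla^2\rho_i(0)(\omega,\omega)}{2\,\omega\cdot\nu_i}.$$

Since ∇²ρ_i(0)ν_i = 0, the i-th summand is odd under the i-th reflection. So the W-average of Φ is linear. By (4), it suffices to prove that Φ > 0 on Ω(0). Let ω ∈ Ω(0), and put e = b/|b|.

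* **Case ω ≠ ±e.** The line ℝω is not contained in N(P). By Lemma 2(2), ω·ν_i ≠ 0 for all i. So Φ(ω) is the logarithmic derivative at 0 of t^{−m}P(tω). By (5), this polynomial has d−m > 0 zeros, all negative. Hence Φ(ω) > 0.

* **Case ω = −e.** Each ρ_i is homogeneous of degree 1 about b, so U is homogeneous of degree d−m about b. Hence Φ(ω) = (d−m)/|b| > 0.

* **Case ω = e.** Then Ω(b) = {e}. Lemma 2(1), applied at b, shows that N(P) is a union of lines parallel to e. This is impossible, since every line in N(P) passes through b.

This contradiction proves m = d. ∎

## References

[Ag] M. Agranovsky, *Ruled nodal surfaces of Laplace eigenfunctions and injectivity sets for the spherical mean Radon transform in ℝ³*, arXiv:1504.01250.

[AK] G. Ambartsoumian and P. Kuchment, *On the injectivity of the circular Radon transform*, Inverse Problems 21 (2005), 473–485.

[AQ1] M. Agranovsky and E. T. Quinto, *Injectivity sets for the Radon transform over circles and complete systems of radial functions*, J. Funct. Anal. 139 (1996), 383–414.

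[AQ2] M. Agranovsky and E. T. Quinto, *Geometry of stationary sets for the wave equation in ℝⁿ: the case of finitely supported initial data*, Duke Math. J. 107 (2001), 57–84. Announcement: arXiv:math/9911160, whose theorem numbering is used here.

[AQ3] M. Agranovsky and E. T. Quinto, *Remarks on stationary sets for the wave equation*, in Integral Geometry and Tomography, Contemp. Math. 405, AMS, 2006.

[BC] M. Brelot and G. Choquet, *Polynômes harmoniques et polyharmoniques*, Second colloque sur les équations aux dérivées partielles, Bruxelles, 1954.

[CH] R. Courant and D. Hilbert, *Methods of Mathematical Physics*, Vol. II, Interscience, 1962, pp. 699 ff.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
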